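\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\T{\mathbb T}
\newcommand\F{\mathcal F}
\newcommand\A{\mathcal A}
\newcommand\B{\mathbf B}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Banach-Stone property for spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tingley's problem, surjective isometries, Lipschitz functions, Lipschitz-free spaces, unique predual}
\subjclass[2020]{46B04, 46B20, 46E15, 51F30}

\begin{abstract}
We determine the complete metric spaces $N$ for which every surjective isometry from the unit sphere of an arbitrary $\Lip_0(M)$ onto that of $\Lip_0(N)$ is induced by a dilation. They are exactly the spaces which cannot be split by two points. In particular, a real Banach space is determined up to a linear isometry by its Lipschitz-free space. We also prove that $\Lip_0(N)$ has a strongly unique predual for every metric space $N$.
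\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Tingley \cite{tingley} asked in 1987 whether the metric of the unit sphere determines the linear structure of a Banach space. For a long time the question was answered one class at a time, for instance for unital $C^*$-algebras by Mori and Ozawa \cite{mo} and for two-dimensional spaces by Banakh \cite{banakh}. Hatori \cite{hatori} proved the complex Mazur-Ulam property for uniform algebras. At the end of that paper, following Cueto-Avellaneda \cite{cueto}, he proposed to study isometries between the unit spheres of spaces of Lipschitz functions. Hirota and Miura \cite{hm} treated such a space on an interval.

A recent preprint of OpenAI \cite{openai} solves Tingley's problem for all Banach spaces. For uniform algebras this completes the picture, because their real-linear isometries are known \cite{miura}. For the spaces $\Lip_0(M)$ it leads to an older problem: to describe their linear isometries, and to decide when $\Lip_0(M)$ determines the metric space $M$.

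That problem goes back to de Leeuw \cite{deleeuw} and Mayer-Wolf \cite{mw}. Weaver \cite[Chapter 3]{weaver} showed that isometries are induced by dilations when the metric spaces are uniformly concave. Alexander, Fradelizi, Garc\'ia-Lirola and Zvavitch \cite{afgz} described the isometries for finite metric spaces by means of the cycles of a graph. C\'uth, Doucha and Titkos \cite{cdt} extended this description to the Lipschitz-free spaces $\F(M)$ with sufficiently many preserved extreme points, and obtained rigidity for $3$-connected graphs and for certain metrics on Carnot groups. These arguments depend on pairs of points with no point between them. A Banach space or a Riemannian manifold has no such pair, and to our knowledge the problem has remained open even for the Euclidean plane. A related problem is whether $\F(M)$ is the only predual of $\Lip_0(M)$. Weaver \cite{weaver2} treated it for convex and for bounded metric spaces, and we know of no earlier proof in general.

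In this paper we say that a complete metric space $N$ has the \emph{Banach-Stone property} if, for every complete metric space $M$, each surjective isometry from the unit sphere of $\Lip_0(M)$ onto that of $\Lip_0(N)$ is induced by a dilation of $N$ onto $M$. As in the Mazur-Ulam property, nothing is assumed about the second space. Our main result, Theorem \ref{main}, is that $N$ has the Banach-Stone property if and only if it cannot be split by two points. It holds for all complete metric spaces and for both real and complex scalars. For finite spaces it is a form of Whitney's theorem that a $3$-connected graph is determined by its cycles \cite{whitney}. It also applies to all Banach spaces and complete connected Riemannian manifolds of real dimension at least two. On the way we prove that $\Lip_0(N)$ always has a strongly unique predual (Theorem \ref{predual}). The theorem of \cite{openai} is used only to pass from spheres to real-linear maps, and our results on linear isometries are independent of it.

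\section{Is an isometry induced by a dilation?}\label{sec2}

Throughout the paper $\K$ is $\R$ or $\C$, and $\T=\{\lambda\in\K:|\lambda|=1\}$. The letters $M$ and $N$ denote complete metric spaces with at least two points, and $B(y,r)$ is an open ball. We write $\Lip(M)$ for the space of all $\K$-valued Lipschitz functions on $M$, bounded or not, and $\|f\|$ for the Lipschitz constant of $f$. The Banach space $\Lip_0(M)$ is the quotient of $\Lip(M)$ by the constants. We use the same letter for a function and for its class.

The space $\Lip_0(M)$ is the dual of $\F(M)$, the closed linear span of the functionals $\delta_x-\delta_{x'}$ (see \cite{weaver}). On bounded sets, weak* convergence is pointwise convergence of the representatives which vanish at a given point. We denote by $\kappa_r$ the nearest point map of $\K$ onto $\{z:|z|\le r\}$. It is odd and $1$-Lipschitz.

\begin{definition}
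A bijection $\varphi:N\to M$ is a \emph{dilation} with factor $c>0$ if $d(\varphi(y),\varphi(y'))=c\,d(y,y')$ for all $y,y'\in N$. A map $U:\Lip_0(M)\to\Lip_0(N)$ is \emph{standard} if, for such a $\varphi$ and some $\lambda\in\T$, it is one of the maps
\[
f\longmapsto \frac{\lambda}{c}\,f\circ\varphi,\qquad
f\longmapsto \frac{\lambda}{c}\,\overline{f\circ\varphi}.
\]
The space $N$ has the \emph{Banach-Stone property} if, for every $M$, each surjective isometry from the unit sphere of $\Lip_0(M)$ onto that of $\Lip_0(N)$ is the restriction of a standard map.
\end{definition}

\begin{theorem}[\cite{openai}]\label{tingley}
Every surjective isometry between the unit spheres of two real Banach spaces extends to a surjective real-linear isometry between the spaces.
\end{theorem}

From now on $U:\Lip_0(M)\to\Lip_0(N)$ denotes a surjective real-linear isometry. We say that $U$ \emph{preserves} a pair of distinct points $y,y'\in N$ if there are distinct $x,x'\in M$ and an invertible real-linear map $A:\K\to\K$ with
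\begin{equation}\label{preserve}
Uf(y)-Uf(y')=A\bigl(f(x)-f(x')\bigr),\qquad f\in\Lip_0(M).
\end{equation}
A standard map preserves every pair.

\begin{definition}
A \emph{splitting} of $N$ consists of points $a,b\in N$, possibly equal, and a partition of $N\setminus\{a,b\}$ into non-empty sets $N_1$ and $N_2$ such that
\[
d(u,v)=\min_{z\in\{a,b\}}\bigl(d(u,z)+d(z,v)\bigr),\qquad u\in N_1,\ v\in N_2 .
\]
It \emph{separates} each point of $N_1$ from each point of $N_2$. We call $N$ \emph{$3$-connected} if it has no splitting.
\end{definition}

\begin{example}\label{examples}
In a splitting the sets $N_1$ and $N_2$ are open. Hence $N$ is $3$-connected if the complement of every set of at most two points is connected. For a length space this condition is also necessary. It holds for closed convex sets of real dimension at least two, and for connected manifolds of dimension at least two with any compatible complete metric. The $3$-connected graphs with their path metric are $3$-connected in our sense, and so are the spaces in which no point lies between two others.
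\end{example}

A splitting produces a non-standard isometry. The construction is the twist of graph theory \cite{whitney}.

\begin{lemma}\label{twist}
If a splitting of $N$ separates $y$ from $y'$, then there are $M$ and $U$ such that $U$ does not preserve the pair $y,y'$.
\end{lemma}
\begin{proof}
Define a metric $d'$ on the set $N$ as follows. It agrees with $d$ on $N_1\cup\{a,b\}$ and on $N_2$. For $v\in N_2$ put $d'(v,a)=d(v,b)$ and $d'(v,b)=d(v,a)$. For $u\in N_1$ and $v\in N_2$ let $d'(u,v)$ be the minimum of $d'(u,z)+d'(z,v)$ over $z\in\{a,b\}$. Thus $M=(N,d')$ consists of two complete spaces glued along $\{a,b\}$. Put
\[
Uf=f\ \text{ on } N_1\cup\{a,b\},\qquad Uf=f(a)+f(b)-f\ \text{ on } N_2 .
\]
For either metric, the Lipschitz constant of a function is the larger of its constants on the two sets $N_j\cup\{a,b\}$. The map $U$ leaves both constants unchanged, and the same formula gives its inverse. Finally, if $y\in N_1$ and $y'\in N_2$, then $Uf(y)-Uf(y')=f(y)+f(y')-f(a)-f(b)$, which involves at least three points.
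\end{proof}

The rest of the proof shows that there is no other obstruction. We join $y$ and $y'$ by three essentially disjoint arcs. For each arc, the bounded functions $f$ such that $Uf$ is constant on the arc form an algebra. Any two of the three pieces into which we can decompose a function lie in a common one of these algebras. It follows that the bounded solutions of $Uf(y)=Uf(y')$ form an algebra, and this forces \eqref{preserve}.

\section{Arcs between two points}\label{sec3}

A general metric space contains no arcs, so we first supply them. For distinct $p,q\in N$ and $\eps>0$ put
\[
[p,q]_\eps=\{z\in N: d(p,z)+d(z,q)<d(p,q)+\eps\}.
\]
The pair $p,q$ is \emph{$r$-tight} if $[p,q]_\eps\subset B(p,r)\cup B(q,r)$ for some $\eps>0$. This is the case when $d(p,q)<r$. The pair is \emph{tight} if it is $r$-tight for every $r>0$. Tight pairs correspond to the preserved extreme points of the unit ball of $\F(N)$ \cite{ag}, although we shall not use this fact.

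Let $\widehat N$ be the metric space obtained by attaching to each tight pair $p,q$ an interval of length $d(p,q)$, called an \emph{edge}. Distances from an interior point of an edge to points off that edge are measured through its ends. Then $N$ is a closed isometric subset of $\widehat N$, and the open edges are the components of $\widehat N\setminus N$. All paths and arcs are taken in $\widehat N$. An arc is an injective path, and every path with distinct ends contains an arc with the same ends. The \emph{trace} of a path is its intersection with $N$, a compact set.

The following lemma uses repeated subdivision, as in the work of Veeorg \cite{veeorg} on denting points.

\begin{lemma}\label{paths}
For distinct $y,y'\in N$ and $\eta>0$ there is a path from $y$ to $y'$ of length less than $d(y,y')+\eta$.
\end{lemma}
\begin{proof}
A \emph{chain} is a finite sequence in $N$, and its \emph{links} are the pairs of consecutive terms. If a link $p,q$ is not $r$-tight, insert a point of $[p,q]_\eps$ at distance at least $r$ from both ends, where $\eps<r/2$. Both new links are shorter than $d(p,q)-r/2$. Hence finitely many insertions make all links $r$-tight, and the length of the chain increases as little as we wish.

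Starting from $y,y'$, we obtain successive refinements $V_1,V_2,\dots$ and numbers $\eps_k\downarrow0$ with these properties. Every link $p,q$ of $V_k$ satisfies
\[
[p,q]_{\eps_k}\subset B(p,2^{-k})\cup B(q,2^{-k}).
\]
The total length added after stage $k$ is less than $\eps_k/2$. The lengths of the chains increase to a number $L<d(y,y')+\eta$.

Give each term, as its parameter, the limit of the lengths of the chains up to that term. Let $E\subset[0,L]$ be the closure of the set of parameters. By completeness the terms define a $1$-Lipschitz map $\gamma:E\to N$.

Let $(s,t)$ be a component of $[0,L]\setminus E$, and put $p=\gamma(s)$ and $q=\gamma(t)$. The interval $(s,t)$ lies in the parameter interval of a link $p_k,q_k$ of $V_k$. These parameter intervals decrease to $[s,t]$, and their lengths are less than $d(p_k,q_k)+\eps_k/2$. Consequently $p_k\to p$, $q_k\to q$, $d(p,q)=t-s$, and
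\[
d(p_k,p)+d(p,q)+d(q,q_k)<d(p_k,q_k)+\eps_k/2 .
\]
Thus $[p,q]_{\eps_k/2}\subset[p_k,q_k]_{\eps_k}\subset B(p_k,2^{-k})\cup B(q_k,2^{-k})$ for every $k$, and $p,q$ is tight. Filling each such interval with the corresponding edge extends $\gamma$ to a $1$-Lipschitz path on $[0,L]$.
\end{proof}

We record two consequences. Every point of $B(y,r)$ is joined to $y$ by a path whose trace lies in $B(y,r)$. Also, if a finite set $Z\subset N$ meets every arc from $u\in N$ to $v\in N$, then
\begin{equation}\label{through}
d(u,v)=\min_{z\in Z}\bigl(d(u,z)+d(z,v)\bigr).
\end{equation}

The next lemma shows how the norm detects that a function is constant near an arc.

\begin{lemma}\label{flat}
Let $V\subset N$ be an open set containing the trace of an arc from $y\in N$ to $y'\in N$. There are points $y=p_0,\dots,p_n=y'$, real functions $G_1,\dots,G_n$ of norm one, and $t>0$ such that
\[
G_j(p_j)-G_j(p_{j-1})=d(p_j,p_{j-1})>0,\qquad \|\lambda G_j+F\|\le1
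\]
whenever $\lambda\in\T$, $\|F\|\le t$ and $F$ is constant on $V$.
\end{lemma}
\begin{proof}
Choose $r>0$ so that $V$ contains the $r$-neighbourhood of the trace. We claim that $y$ and $y'$ are joined by a chain in the trace with $r$-tight links. Since close pairs are $r$-tight, there is a last point of the arc which such a chain can reach from $y$. If it is not $y'$, then either later points of the trace accumulate at it, or the arc continues along a whole edge. In both cases the chain can be prolonged. This proves the claim.

For a link $p,q$ put $\alpha=d(\cdot,p)$ and $\beta=d(\cdot,q)$. Following \cite{ikw}, let
\[
G=\frac{d(p,q)}2\cdot\frac{\alpha-\beta}{\alpha+\beta}.
\]
Then $G(q)-G(p)=d(p,q)$. Since
\[
|\alpha(u)\beta(v)-\alpha(v)\beta(u)|\le(\alpha(v)+\beta(v))\,d(u,v),
\]
we have
\[
|G(u)-G(v)|\le\frac{d(p,q)}{\alpha(u)+\beta(u)}\,d(u,v),\qquad u,v\in N .
\]
Choose $\eps>0$ with $[p,q]_\eps\subset V$. If $u,v\in V$, then $F(u)=F(v)$. If one of them is outside $V$, the difference quotient of $G$ is at most $d(p,q)/(d(p,q)+\eps)$ in modulus. So any $t\le\eps/(d(p,q)+\eps)$ works for this link.
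\end{proof}

When distinct points $y,y'\in N$ are given, we write
\[
\ell=d(y,y'),\qquad O_\rho=B(y,\rho)\cup B(y',\rho).
\]

\begin{definition}
The pair $y,y'$ is \emph{$k$-linked} if for every $\rho>0$ there are $k$ arcs from $y$ to $y'$ whose traces $C_1,\dots,C_k$ satisfy $C_i\cap C_j\subset O_\rho$ for $i\ne j$.
\end{definition}

The following is a version of Menger's theorem for arcs (cf. \cite{whyburn}). We derive it from the theorem for finite graphs \cite[Theorem 3.3.1]{diestel}: if no set of fewer than $k$ vertices meets all paths between two given sets of vertices, then there are $k$ disjoint paths between these sets.

\begin{lemma}\label{menger}
Suppose that no set of fewer than $k$ points of $N\setminus\{y,y'\}$ meets every arc from $y$ to $y'$. Then $y,y'$ is $k$-linked. In particular, a pair which no splitting separates is $3$-linked.
\end{lemma}
\begin{proof}
If $y,y'$ is tight, take its edge $k$ times. Suppose that it is not tight. An arc from $y$ to $y'$ through an interior point of an edge contains both ends of that edge, and one of the ends differs from $y$ and $y'$. Hence the hypothesis also holds for points of $\widehat N\setminus\{y,y'\}$.

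Let $\rho<\ell/2$, and let $W,W'$ be the open balls of $\widehat N$ of radius $\rho$ about $y,y'$. Every set of fewer than $k$ points of $\widehat N$ is missed by some arc from $W$ to $W'$, because we may trim the ends of an arc from $y$ to $y'$. It suffices to find $k$ disjoint arcs from $W$ to $W'$, since they can be prolonged to $y$ and $y'$ by paths with traces in $O_\rho$.

We first prove the following by induction on $m$. \emph{If no set of at most $m$ points meets all members of a family of compact sets, then there are a finite subfamily and $\eps>0$ such that no set of at most $m$ points comes within $\eps$ of all its members.} For $m=0$ take any one member. For $m\ge1$ fix a member $P$. For $z\in P$, apply the case $m-1$ to the members which miss $z$. This gives a finite family $\mathcal P_z$ and a number $\eps_z$, which we decrease so that the members of $\mathcal P_z$ are at distance more than $2\eps_z$ from $z$. Cover $P$ by finitely many balls of centre $z$ and radius $\eps_z/2$. Take $P$ together with the corresponding families $\mathcal P_z$, and let $\eps$ be the least of these radii. A point within $\eps$ of $P$ is farther than $\eps$ from all members of one of the $\mathcal P_z$, and $m-1$ further points cannot come within $\eps$ of all of these members. This completes the induction.

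Apply this with $m=k-1$ to the arcs from $W$ to $W'$, obtaining arcs $P_1,\dots,P_n$ and $\eps>0$. We construct a finite topological graph $\Gamma\subset\widehat N$ which contains, for each $i$, a path with the ends of $P_i$ lying within $\eps$ of $P_i$. Suppose that $\Gamma$ has been built for the arcs before $P_i$. Subdivide it into arcs of diameter less than $\eps$, and let $\Gamma'$ be the union of those which meet $P_i$. Follow $P_i$, and whenever it reaches a component of $\Gamma'$, move inside that component to the last point of $P_i$ in it. As there are finitely many components, we use finitely many subarcs of $P_i$, and they meet $\Gamma$ at most in their ends. Add them to $\Gamma$.

Make the ends of all the $P_i$ vertices of the final graph. No set of fewer than $k$ vertices meets all paths in $\Gamma$ from the initial points to the terminal points. Menger's theorem gives the required $k$ arcs.

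For the last assertion, suppose that $\{a,b\}\subset N\setminus\{y,y'\}$ meets every arc from $y$ to $y'$. Let $N_1$ consist of the points of $N$ which are joined to $y$ by a path avoiding $a$ and $b$, and let $N_2$ be the rest of $N\setminus\{a,b\}$. By \eqref{through} this is a splitting, and it separates $y$ from $y'$.
\end{proof}

\section{Uniqueness of the predual}\label{sec4}

In this section $\B$ is the closed unit ball of $\Lip_0(N)$, and $\tau$ is a Hausdorff locally convex topology on the real vector space $\Lip_0(N)$ in which $\B$ is compact. All closed balls are then $\tau$-closed. As in Weaver's treatment of convex sets \cite{weaver2}, we combine this fact with the structure of $L^\infty$.

\begin{lemma}\label{twolinked}
If $y,y'$ is $2$-linked, then $F\mapsto F(y)-F(y')$ is $\tau$-continuous on $\B$.
\end{lemma}
\begin{proof}
Given a $\tau$-convergent net in $\B$, we may pass to a weak* convergent subnet, subtract its weak* limit and divide by $2$. So it suffices to prove that $F(y)=F(y')$ whenever functions $F_\alpha$ with $\|F_\alpha\|\le1$ converge pointwise to $0$ and in $\tau$ to $F$.

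We use the following observation. Let a bounded net consist of functions which are constant on a fixed open set containing the trace of an arc from $y$ to $y'$. Then its $\tau$-limit $H$ satisfies $H(y)=H(y')$. Indeed, Lemma \ref{flat} gives $\|\lambda G_j+sH\|\le1$ for some $s>0$ and all $\lambda\in\T$, and hence $H(p_j)=H(p_{j-1})$ for every $j$.

Let $\rho<\ell/8$, and take two traces with $C_1\cap C_2\subset O_\rho$. Choose Lipschitz functions $\chi_0,\chi:N\to[0,1]$ such that $\chi_0=1$ on $O_\rho$, $\chi_0=0$ off $O_{2\rho}$, $\chi=0$ near $C_1$, and $\chi=1$ near $C_2\setminus O_\rho$. Put $\chi_1=(1-\chi_0)\chi$ and $\chi_2=(1-\chi_0)(1-\chi)$. Then $\chi_i$ vanishes near $C_i$ for $i=1,2$. Choose $0<\eta\le\rho$ with $\eta\|\chi_i\|\le1$ for $i=0,1,2$, and put $H_\alpha=\kappa_\eta\circ F_\alpha$. We have
\[
F_\alpha=(F_\alpha-H_\alpha)+\chi_1H_\alpha+\chi_2H_\alpha+\chi_0H_\alpha ,
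\]
where each term has norm at most $2$. Pass to a subnet along which all four terms converge in $\tau$. Since $F_\alpha\to0$ uniformly on $C_1$, the first term eventually vanishes on the $\eta/2$-neighbourhood of $C_1$. By the observation, the limits of the first three terms take equal values at $y$ and $y'$.

For the last term put
\begin{equation}\label{ramp}
G=\min\{\max\{d(y,\cdot),3\rho\},\,\ell-3\rho\}.
\end{equation}
If $u\in O_{2\rho}$ and $G(v)\ne G(u)$, then $|G(u)-G(v)|\le d(u,v)-\rho$. The function $\frac12\chi_0H_\alpha$ has norm at most $1$ and modulus at most $\rho/2$, and it vanishes off $O_{2\rho}$. Therefore $\|\lambda G+\frac12\chi_0H_\alpha\|\le1$ for every $\lambda\in\T$. The same inequality holds for the limit. Evaluating it at $y$ and $y'$, and using $G(y')-G(y)=\ell-6\rho$, we obtain $|F(y)-F(y')|\le12\rho$. Now let $\rho\to0$.
\end{proof}

\begin{theorem}\label{predual}
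On $\B$ the topology $\tau$ coincides with the weak* topology. Consequently every surjective real-linear isometry from $\Lip_0(N)$ onto a dual Banach space is a weak* homeomorphism, and $\F(N)$ is the strongly unique predual of $\Lip_0(N)$.
\end{theorem}
\begin{proof}
By compactness, the first assertion follows once we show that $F\mapsto F(y')-F(y)$ is $\tau$-continuous on $\B$ for all distinct $y,y'$. The second then follows from the Krein-\v Smulian theorem.

Let $S$ be the compact set of those points of $N$ which lie on every arc from $y$ to $y'$. It contains $y$ and $y'$. Define a $1$-Lipschitz map $\pi:N\to[0,\ell]$ by
\[
\pi(z)=\tfrac12\bigl(d(y,z)-d(y',z)+\ell\bigr).
\]
The paths of Lemma \ref{paths} pass through all of $S$. Hence $\pi=d(y,\cdot)$ on $S$, and $\pi$ maps $S$ isometrically onto a compact set $\Lambda\subset[0,\ell]$.

Let $a_n,b_n\in S$ correspond to the left and right ends of the components of $[0,\ell]\setminus\Lambda$. A third point of $N$ on every arc from $a_n$ to $b_n$ would belong to $S$, and by \eqref{through} it would lie between them. There is no such point, so $a_n,b_n$ is $2$-linked by Lemma \ref{menger}.

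For $F\in\Lip_0(N)$, transfer $F|_S$ to $\Lambda$ and extend it affinely over the complementary intervals. Let $DF\in L^\infty(\Lambda)$ be the restriction to $\Lambda$ of the derivative of this extension. Then
\[
F(y')-F(y)=\int_\Lambda DF+\sum_n\bigl(F(b_n)-F(a_n)\bigr).
\]
The series converges uniformly on $\B$, and its terms are $\tau$-continuous there by Lemma \ref{twolinked}. It remains to show that $D$ is $\tau$-to-weak* continuous on $\B$.

For $g\in L^\infty(\Lambda)$ put $Jg(z)=\int_{\Lambda\cap[0,\pi(z)]}g$, so that $DJg=g$. We claim that
\begin{equation}\label{M}
\|F+J(g-DF)\|\le\max\{\|F\|,\|g\|_\infty\}.
\end{equation}
Suppose that $s\in S$ and $\pi(u)<\pi(s)<\pi(v)$. If every path from $u$ to $y$ passed through $s$, then $d(y,u)=d(y,s)+d(s,u)$, which would give $\pi(u)\ge\pi(s)$. So $u$ is joined to $y$ by a path avoiding $s$. In the same way $v$ is joined to $y'$. Thus $s$ lies on every arc from $u$ to $v$, and $d(u,v)=d(u,s)+d(s,v)$.

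Now let the right side of \eqref{M} be at most $1$, put $H=F+J(g-DF)$, and let $\pi(u)\le\pi(v)$. If $\Lambda\cap(\pi(u),\pi(v))$ is empty, then $H(v)-H(u)=F(v)-F(u)$. Otherwise choose $s,s'\in S$ so that $\pi(s)\le\pi(s')$ belong to this set and are within $\eps$ of its infimum and its supremum. The function $H$ is $1$-Lipschitz on $S$, so
\[
|H(v)-H(u)|\le d(u,s)+d(s,s')+d(s',v)+4\eps=d(u,v)+4\eps .
\]
This proves \eqref{M}.

For a measurable set $E\subset\Lambda$ define a projection by $Q_EF=J(1_EDF)$. By \eqref{M},
\[
\|Q_EF_1+(I-Q_E)F_2\|\le\max\{\|F_1\|,\|F_2\|\}.
\]
We use the standard argument for such $M$-projections (cf. \cite[Chapter I]{hww}). The last inequality implies
\[
\B\cap\operatorname{ran}Q_E=\{H:\|H+F\|\le1\text{ for all }F\in\B\cap\ker Q_E\}.
\]
For the inclusion from right to left, if $(I-Q_E)H\ne0$, take its normalization as $F$ and apply the contraction $I-Q_E$. The same identity holds with range and kernel interchanged. Both sets are therefore $\tau$-compact, and it follows that $Q_E$ is $\tau$-continuous on $\B$.

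Let $\psi$ be a $\tau$-continuous real-linear functional. If $E_n\downarrow\emptyset$ and $|g_n|\le1_{E_n}$, then every $\tau$-cluster point of $(Jg_n)$ belongs to $\bigcap_n\operatorname{ran}Q_{E_n}=\{0\}$. Hence $\psi(Jg_n)\to0$. By the Radon-Nikodym theorem, $\psi\circ J$ is weak* continuous. Such functionals $\psi$ induce $\tau$ on $\B$, so $J$ is a weak*-to-$\tau$ homeomorphism of the unit ball of $L^\infty(\Lambda)$ onto its image. Thus $D=J^{-1}Q_\Lambda$ has the required continuity.
\end{proof}

Completeness is no restriction in Theorem \ref{predual}, since a metric space and its completion have the same Lipschitz functions.

\section{A characterization of the Banach-Stone property}\label{sec5}

By Theorem \ref{predual}, every surjective real-linear isometry $U:\Lip_0(M)\to\Lip_0(N)$ is a weak* homeomorphism. For $W\subset N$ put
\[
\A(W)=\{f\in\Lip(M): Uf\text{ is constant on }W\}.
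\]
We call $W$ \emph{coherent} if any two of its points are joined by a path whose trace lies in $W$. Open balls and traces of arcs are coherent, and so is the union of two coherent sets which intersect.

\begin{lemma}\label{calculus}
Let $W$ be coherent and let $h:\K^2\to\K$ be Lipschitz. If $f_1,f_2\in\A(W)$, then $h(f_1,f_2)\in\A(W)$. In particular $\A(W)$ is stable under composition with $\kappa_r$ and with real-linear maps of $\K$, and its bounded members form an algebra.
\end{lemma}
\begin{proof}
Let $C\subset W$ be the trace of an arc from $y\in W$ to $y'\in W$. Put $k=h(f_1,f_2)$. We have to show that $Uk(y)=Uk(y')$.

Suppose first that $Uf_1$ and $Uf_2$ are constant on an open set containing $C$. Take $p_j$ and $G_j$ from Lemma \ref{flat}, fix $j$ and $\lambda\in\T$, and put $g=U^{-1}(\lambda G_j)$. There is $t>0$ with $\|g\pm tf_i\|\le1$ for $i=1,2$. Let a hat denote the difference quotient at an arbitrary pair of points of $M$. The parallelogram law gives $|\hat g|^2+t^2|\hat f_i|^2\le1$. Hence $|\hat k|\le c\,(1-|\hat g|^2)^{1/2}$, where $c$ does not depend on the pair. By the Cauchy-Schwarz inequality,
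\[
\|\lambda G_j+s\,Uk\|=\|g+sk\|\le(1+c^2s^2)^{1/2},\qquad s\in\R .
\]
Evaluate this at $p_j$ and $p_{j-1}$ and let $s\to0$ from both sides. We get
\[
\operatorname{Re}\,\bar\lambda\bigl(Uk(p_j)-Uk(p_{j-1})\bigr)=0 .
\]
As $\lambda$ and $j$ are arbitrary, $Uk(y)=Uk(y')$.

In general, choose the representative $F_i$ of $Uf_i$ which vanishes on $C$. The functions $F_i-\kappa_{1/n}\circ F_i$ vanish near $C$, have bounded norms, and converge pointwise to $F_i$. Their preimages under $U$ have representatives $f_{i,n}$ which converge pointwise to $f_i$. Then $h(f_{1,n},f_{2,n})\to k$ weak*, and the conclusion follows from the first case.
\end{proof}

We need the following fact on supports. It is \cite[Section 2]{appp}, applied to $M$ with an isolated base point adjoined. Let $\nu$ belong to the real space $\F(M)$. Let $\Sigma$ be the set of points $x\in M$ such that every neighbourhood of $x$ supports a real Lipschitz function $f$ with $\nu(f)\ne0$. Then $\nu(f)=0$ for every real Lipschitz function $f$ which vanishes on $\Sigma$.

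\begin{prop}\label{three}
Every surjective real-linear isometry $U:\Lip_0(M)\to\Lip_0(N)$ preserves every $3$-linked pair.
\end{prop}
\begin{proof}
Let $y,y'$ be $3$-linked. Put
\[
\mu(f)=Uf(y)-Uf(y'),\qquad \mathcal K=\{f\in\Lip(M):\mu(f)=0\}.
\]
We say that a sequence in $\Lip(M)$ converges \emph{boundedly} if it converges pointwise and both its supremum norms and its Lipschitz constants are bounded. The expression $\mu(fg)$ is jointly continuous for this convergence.

\emph{Step 1.} Fix $\rho<\ell/8$ and three traces $C_1,C_2,C_3$ which meet each other only in $O_\rho$. For $I\subset\{1,2,3\}$ put
\[
\A_I=\A\Bigl(O_\rho\cup\bigcup_{i\in I}C_i\Bigr)\subset\mathcal K .
\]
Lemma \ref{calculus} applies to $\A_I$ when $I\ne\emptyset$. For distinct $j,k\notin I$ we have
\begin{equation}\label{sum}
\A_I=\A_{I\cup\{j\}}+\A_{I\cup\{k\}}.
\end{equation}
Indeed, for $f\in\A_I$ let $F$ be the representative of $Uf$ which vanishes on $O_\rho$. Take a Lipschitz function $\chi$ with bounded support which is $1$ on $C_j\setminus O_\rho$ and $0$ on $C_k$. Then $F=(1-\chi)F+\chi F$ gives the decomposition.

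Suppose that $f\in\A_I$ is bounded, and write $f=f'+f''$ as in \eqref{sum}. The summands need not be bounded. However, $\kappa_n$ is odd and $1$-Lipschitz, so
\[
|\kappa_n\circ f'+\kappa_n\circ f''|\le|f| .
\]
Thus $f$ is a bounded limit of sums of a bounded member of $\A_{I\cup\{j\}}$ and a bounded member of $\A_{I\cup\{k\}}$.

Let $f\in\A_\emptyset$ be bounded. If $j\ne k$ and $g\in\A_{\{j,k\}}$ is bounded, then $g$ belongs to both $\A_{\{j\}}$ and $\A_{\{k\}}$, whose bounded members form algebras contained in $\mathcal K$. Approximating $f$ as above, we get $\mu(fg)=0$. Approximating $g$ in the same way extends this first to bounded $g\in\A_{\{j\}}$ and then to bounded $g\in\A_\emptyset$. Hence
\begin{equation}\label{product}
\mu(fg)=0\quad\text{for all bounded } f,g\in\A(O_\rho).
\end{equation}
Moreover, by \eqref{sum} and Lemma \ref{calculus}, $A\circ f\in\mathcal K$ for every $f\in\A(O_\rho)$ and every real-linear $A:\K\to\K$.

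\emph{Step 2.} We let $\rho$ tend to $0$. Given $f\in\mathcal K$, let $F$ represent $Uf$ with $F(y)=F(y')=0$. The function $F-\kappa_{1/n}\circ F$ vanishes on $O_{\rho_n}$ for suitable $\rho_n\downarrow0$. So there are $f_n\in\A(O_{\rho_n})$ with bounded Lipschitz constants which converge pointwise to $f$. It follows that $\mathcal K$ is stable under composition with real-linear maps of $\K$.

Put $\mathcal D_\rho=\A(B(y,\rho))\cap\A(B(y',\rho))$. This space is stable under truncation by Lemma \ref{calculus}, and $\mathcal D_\rho\cap\mathcal K=\A(O_\rho)$. Fix $\rho<\ell/8$. The functions $U^{-1}(\lambda G)$, with $G$ as in \eqref{ramp}, show that $\mu(\mathcal D_\rho)=\K$. By truncating, we find bounded functions $w_m\in\mathcal D_\rho$ whose values $\mu(w_m)$ form a real basis of $\K$.

If $f\in\mathcal K$ and $|f|\le r$, then $\kappa_r\circ f_n\in\mathcal D_{\rho_n}$ converges boundedly to $f$, and $\mu(\kappa_r\circ f_n)\to0$. Subtracting real combinations of the $w_m$ with coefficients tending to $0$, we obtain, for large $n$, members of $\A(O_{\rho_n})$ which converge boundedly to $f$. Therefore \eqref{product} holds for all bounded $f,g\in\mathcal K$.

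\emph{Step 3.} Let $\mathcal R$ be the space of real functions in $\mathcal K$. By Step 2, a function belongs to $\mathcal K$ if and only if its real and imaginary parts belong to $\mathcal R$. Since $\mu$ maps onto $\K$, the space $\mathcal R$ has codimension one among the real Lipschitz functions. It is the kernel of a weak* continuous functional $\nu$, namely the restriction of $\operatorname{Re}\mu$ or of $\operatorname{Im}\mu$. Let $\Sigma$ be the support of $\nu$.

Suppose that $\Sigma$ has three points. Choose real Lipschitz functions $u_1,u_2,u_3$ with disjoint bounded supports, each equal to $1$ near one of these points. Choose real Lipschitz functions $f_i$, supported where $u_i=1$, with $\nu(f_i)=1$. If $g=\sum a_iu_i$ belongs to $\mathcal R$, then Step 2 gives
\[
0=\nu\bigl(g\,(f_i-f_j)\bigr)=a_i-a_j .
\]
So $\mathcal R$ meets the span of $u_1,u_2,u_3$ in a space of dimension at most one. This is impossible, as $\mathcal R$ has codimension one.

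Hence $\Sigma$ has at most two points. Since $\nu$ is non-zero and annihilates the constants, it is a multiple of $\delta_x-\delta_{x'}$ for some $x\ne x'$. Thus $\mathcal K=\{f:f(x)=f(x')\}$, which is \eqref{preserve}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For a complete metric space $N$, and for either scalar field, the following are equivalent.
\begin{itemize}
\item[i)] $N$ is $3$-connected.
\item[ii)] For every complete metric space $M$, every surjective real-linear isometry from $\Lip_0(M)$ onto $\Lip_0(N)$ is standard.
\item[iii)] $N$ has the Banach-Stone property.
\end{itemize}
More precisely, in an arbitrary $N$, a pair of points is preserved by all such isometries, for all $M$, if and only if no splitting separates it.
\end{theorem}
\begin{proof}
The last assertion follows from Lemmas \ref{twist} and \ref{menger} and Proposition \ref{three}. It shows that ii) implies i). Conditions ii) and iii) are equivalent by Theorem \ref{tingley}.

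Assume i), so that $U$ preserves every pair, and fix $y_0\in N$. For $y\ne y_0$, the map $f\mapsto Uf(y)-Uf(y_0)$ is a combination of the evaluations at the points of a two-point set $E_y\subset M$. Its two coefficients are invertible real-linear maps of $\K$ with sum zero.

For different $y$ and $y'$ these two maps have different kernels, because $U$ is onto. So $E_y\ne E_{y'}$. Their difference again involves only two points. Hence $E_y$ and $E_{y'}$ have exactly one common point, and the coefficients at that point agree. Three of the sets cannot be of the form $\{a,b\}$, $\{a,c\}$, $\{b,c\}$, since the two coefficients on $\{b,c\}$ would then be equal. It follows that all the sets $E_y$ contain one point $x_0$, with the same coefficient. Let $\varphi(y)$ be the other point of $E_y$, and put $\varphi(y_0)=x_0$. We have shown that
\[
Uf=A\circ f\circ\varphi
\]
modulo constants, for one invertible real-linear map $A$.

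For real $u$ and $\lambda\in\T$ we have $\|u\|=\|U(\lambda u)\|=|A\lambda|\,\|u\circ\varphi\|$. Thus $|A\lambda|$ is a constant $1/c$, and $cA$ is multiplication by a unimodular scalar, possibly composed with conjugation. The map $u\mapsto u\circ\varphi$ takes the real Lipschitz functions on $M$ onto those on $N$, and it multiplies norms by $c$. Therefore
\[
d(\varphi(y),\varphi(y'))=\sup_{\|u\|\le1}|u(\varphi(y))-u(\varphi(y'))|=c\,d(y,y').
\]
In particular $\varphi(N)$ is complete, hence closed. The distance function to $\varphi(N)$ lies in the kernel of $U$, so $\varphi(N)=M$. Thus $U$ is standard.
\end{proof}

\section{The case of a Banach space}\label{sec6}

In this section the free spaces are real. Taking adjoints in Theorem \ref{main} gives the following statement, which by Example \ref{examples} covers closed convex sets and complete connected Riemannian manifolds of dimension at least two.

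\begin{cor}\label{free}
Let $N$ be $3$-connected and let $M$ be any complete metric space. Every surjective linear isometry from $\F(N)$ onto $\F(M)$ is given by
\[
\delta_y-\delta_{y'}\longmapsto\pm c^{-1}\bigl(\delta_{\varphi(y)}-\delta_{\varphi(y')}\bigr),
\]
with a fixed sign and a dilation $\varphi:N\to M$ with factor $c$.
\end{cor}

The linear structure of free spaces over Banach spaces has been studied extensively since the work of Godefroy and Kalton \cite{gk}. Isometrically, these spaces retain all the information.

\begin{cor}\label{banach}
For non-zero real Banach spaces $X$ and $Y$ the following are equivalent.
\begin{itemize}
\item[i)] $X$ and $Y$ are linearly isometric.
\item[ii)] $\F(X)$ and $\F(Y)$ are linearly isometric.
\item[iii)] The unit spheres of $\Lip_0(X)$ and $\Lip_0(Y)$ are isometric.
\end{itemize}
If $\dim Y\ge2$, every surjective isometry from the first of these spheres onto the second has the form
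\[
f\longmapsto\frac{\lambda}{c}\,f(cV(\cdot)+x_0)
\qquad\text{or}\qquad
f\longmapsto\frac{\lambda}{c}\,\overline{f(cV(\cdot)+x_0)},
\]
where $\lambda\in\T$, $c>0$, $x_0\in X$, and $V:Y\to X$ is a surjective linear isometry.
\end{cor}
\begin{proof}
Clearly i) implies ii) and iii). If both spaces are one-dimensional, then i) holds. Otherwise we may assume that $\dim Y\ge2$, so that $Y$ is $3$-connected. By Theorem \ref{main} and Corollary \ref{free}, an isometry as in ii) or iii) is induced by a dilation $\varphi:Y\to X$ with some factor $c$. By the Mazur-Ulam theorem, $V=c^{-1}(\varphi-\varphi(0))$ is a surjective linear isometry.
\end{proof}

\section{Remarks}\label{sec7}

When $N$ has splittings, Theorem \ref{main} identifies the pairs which every isometry preserves, but it does not list all the isometries. For finite graphs, Whitney's $2$-isomorphism theorem \cite{whitney} describes all cycle-preserving maps through operations at cuts of at most two vertices. It would be interesting to find its counterpart for complete metric spaces. The case of $\Lip_0(\R)=L^\infty(\R)$ shows that measurable rearrangements have to be allowed.

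The algebra of bounded Lipschitz functions on a complete metric space $K$, with the norm $\max\{\|f\|_\infty,\|f\|\}$, is itself a space $\Lip_0(N)$. To obtain $N$, truncate the metric of $K$ at $2$ and adjoin a point at distance $1$ from all the others. Our results therefore apply to this algebra. They do not address the sum norm.

Finally, Step 1 of Proposition \ref{three} uses exact identities, and we have no version of it for approximate isometries. We do not know whether there is $\eps>0$ such that Banach spaces $X$ and $Y$ are Lipschitz equivalent whenever the Banach-Mazur distance between $\F(X)$ and $\F(Y)$ is less than $1+\eps$.

\end{document}
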